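\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\Large Small data blow-up beyond the Fujita exponent for the
Schr\"odinger equation with a power nonlinearity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study the Schr\"odinger equation on $\R^d$ with the nonlinearity
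$\lambda|u|^{p-1}u$, $\im\lambda>0$. It has been conjectured that small
solutions are global when $p>1+2/d$. We disprove this for every such
$\lambda$ in all large dimensions. If $400/d^2\le p-1\le 4/d-400/d^2$, there
are $C_c^\infty$ data, arbitrarily small in the Schwartz topology, whose
solutions blow up in finite time. The threshold for small data global
existence is thus $1+4/d-O(d^{-2})$. We also determine the exponent of the
shortest lifespan up to the replacement of $d$ by $d+10$. For $p<1+2/d$ this
shows that the lower bound of Sagawa, Sunagawa and Yasuda has no extension
to high dimensions which is uniform in the profile of the data.

\section{Introduction}
\subsection{Backgrounds}
This paper is concerned with the Cauchy problem
\begin{align}
\left\{\begin{array}{cl}
 i\pa_t u+\frac12\Delta u=\lambda|u|^{p-1}u, & t>0,\ x\in\R^d,\\
 u(0,x)=\eps\varphi(x), & x\in\R^d,
\end{array}\right.
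\label{nls}
\end{align}
with $\im\lambda>0$, so that the nonlinearity increases the $L^2$ norm. We
write
\[
 p=1+\alpha,\qquad \alpha=\frac{2\theta}{d},\qquad 0<\theta<2.
\]
Let $T(u_0)$ be the lifespan of the $L^2$ solution with datum $u_0$. For
$u_0\in H^1$ it is also the lifespan in $H^1$. We measure the data by
$\|f\|_{\Sigma^m}=\|f\|_{H^m}+\|(1+|x|)^mf\|_{L^2}$. These norms together
generate the topology of the Schwartz class $\op S$.

A small localized free wave has size $\eps t^{-d/2}$, so the accumulated
nonlinear effect should be $\eps^\alpha\int t^{-\theta}dt$. This suggests
\begin{align}
 T(\eps\varphi)\ge
 \begin{cases}
 c\,\eps^{-\alpha/(1-\theta)} & (\theta<1),\\
 \exp(c\,\eps^{-\alpha}) & (\theta=1),\\
 \infty & (\theta>1),
 \end{cases}
\label{expected}
\end{align}
with the Fujita exponent $p=1+2/d$ as the threshold. For $d\le3$, the third
line is known from \cite{CW}, \cite{GOV}, \cite{NO}. As for the first line,
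the one-dimensional result of Sasaki \cite{Sas} has been extended as follows.

\begin{prp}[Sagawa--Sunagawa--Yasuda \cite{SSY}]\label{prp_SSY}
Let $d\le3$, $0<\theta<1$, $d/2<m<\min\{2,p\}$ and $\varphi\in\Sigma^m$.
Then the first line of \eqref{expected} holds with a constant which depends
on $\varphi$ only through an upper bound for $\|\varphi\|_{\Sigma^m}$.
Moreover
\[
 \liminf_{\eps\to+0}\eps^{\alpha}T(\eps\varphi)^{1-\theta}
 \ge\frac{1-\theta}{\alpha\im\lambda\,\|\hat\varphi\|_{L^\infty}^\alpha}.
\]
\end{prp}

The same paper treats $\theta=1$, and asks what happens for $d\ge4$. The
obstacle, as in \cite{HN}, is that an $L^\infty$ bound costs $d/2$
derivatives, while $|u|^\alpha u$ is not smooth at $u=0$. This obstacle also
appears above the Fujita exponent, where we have the following result.

\begin{prp}[Cazenave--Correia--Dickstein--Weissler \cite{CCDW}]
\label{prp_CCDW}
Let $d\ge3$ and $8/(d+\sqrt{d^2+16d})<\alpha<4/d$. If $\|u_0\|_{\Sigma^2}$
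is small enough, then the solution is global and scatters.
\end{prp}

The lower limit for $\alpha$ is $4/d-16/d^2+O(d^{-3})$, about twice the
expected value. It is conjectured in \cite{CCDW} and \cite{CN} that small
data give global solutions for all $\alpha>2/d$ in every dimension. Cazenave
and Naumkin \cite{CN} obtain global solutions in this whole range for a
class of non-vanishing data. In the opposite direction, blowing-up solutions
have been constructed in \cite{CMZ}, \cite{KM}, \cite{CHM}, \cite{Kita}.
They are obtained by solving backward from the singularity, which gives no
control of the data in $\Sigma^m$ for large $m$.

Our purpose is to show that, in high dimensions,
\begin{itemize}
\item small data global existence fails for $p$ almost up to $1+4/d$,
\item none of the three lines of \eqref{expected} holds uniformly on the
unit ball of $\Sigma^m$, however large $m$ is,
\item the elementary lower bound from the $L^2$ theory is nearly attained.
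\end{itemize}

\subsection{Main result}
\begin{thm}\label{thm_main}
Let $\im\lambda>0$ and assume
\begin{align}
 d\ge500+200\,\frac{|\re\lambda|}{\im\lambda},\qquad
 \frac{200}{d}\le\theta\le2-\frac{200}{d}.
\label{range}
\end{align}
Let $m$ be any positive integer. For every sufficiently small $\eps>0$ there
is a radial $\varphi_\eps\in C_c^\infty(\R^d)$ with
$\|\varphi_\eps\|_{\Sigma^m}\le1$ such that $T_\eps=T(\eps\varphi_\eps)$
satisfies
\begin{align}
 c\,\eps^{-\frac{4\alpha}{4-d\alpha}}\le T_\eps\le
 \eps^{-\frac{4\alpha}{4-(d+10)\alpha}},
\label{goal}
\end{align}
where $c=c(d,\theta,\lambda)>0$. As $t\uparrow T_\eps$, the norm
$\|u(t)\|_{L^2}$ lies between two positive multiples of
$(T_\eps-t)^{-1/\alpha+1/12}$.
\end{thm}

\begin{rmk}
The range \eqref{range} contains $1+2/d<p\le1+4/d-400/d^2$, so the conjecture
of \cite{CCDW}, \cite{CN} is false. By Proposition~\ref{prp_CCDW}, the upper
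limit for $p$ is optimal apart from the coefficient of $d^{-2}$. The lower
bound in \eqref{goal} holds for every profile with
$\|\varphi\|_{L^2}\le1$. For $\theta<1$ the exponent in
Proposition~\ref{prp_SSY} equals $4\alpha/(4-2d\alpha)$, so our solutions
blow up earlier than that by a power of $\eps$.
\end{rmk}

\begin{rmk}
Our profile depends on $\eps$, and it tends to zero in $\Sigma^m$. We do not
decide whether \eqref{expected} can fail for one fixed $\varphi\in\op S$.
The numbers in \eqref{range} have not been optimized.
\end{rmk}

The mechanism is as follows. Suppose that a small, almost free wave nearly
vanishes on a sphere of radius about $R$ at time $R\gg1$. Since the
nonlinearity is not smooth at zero, the sphere emits waves of all velocities.
The slowest ones stay in $|x|\lesssim R$ for a time $R^2$, long after the
main wave has left. In our regime their $L^2$ norm is only about
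$\eps R^{-5}$. However, this loss is raised to the small power $\alpha$, and
the slow wave is fully nonlinear when
$(\eps R^{-5-d/2})^\alpha R^2\approx1$. This gives the upper bound in
\eqref{goal}. By using many spheres we can prescribe the slow wave
approximately.

The approximation holds only in a weak norm, and the error is large in $L^2$.
So we cannot aim at one of the solutions of \cite{CHM}, and we need a
blow-up result which tolerates rough perturbations (Lemma~\ref{lem_blowup}).
We take the flat ODE ansatz of \cite{CMZ}, \cite{CHM}, but solve forward in
time. The interaction of the rough part with the singularity is split
according to frequency. Fast waves cross the singular region before they are
amplified. Slow waves cannot leave it, and they are absorbed into a smooth
non-vanishing component. Only six real conditions then remain.

Several ingredients come from earlier work. The use of the pseudo-conformal
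transform with non-vanishing solutions is from \cite{CW}, \cite{CN}. That
zeros limit the regularity of solutions is shown in \cite{CDW}, \cite{PT}.
The reduction of a blow-up problem to finitely many conditions is a standard
strategy (see, e.g., \cite{MZ}), and our splitting resembles the
inner--outer gluing of \cite{DPW}.

Section~\ref{sec_basic} collects basic lemmas, and Section~\ref{sec_rough}
recalls the local theory. Section~\ref{sec_blowup} contains the blow-up
lemma. In Section~\ref{sec_wave} we construct the emitting wave and prove
Theorem~\ref{thm_main}. Section~\ref{sec_critical} states the consequences
for $\theta\ge1$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for
$f\lesssim g\lesssim f$.

\section{Basic lemmas}\label{sec_basic}
We assume \eqref{range} from now on. After multiplying $u$ by a positive
constant, we may suppose $\lambda=(\nu+i)/\alpha$, where
$\nu=\re\lambda/\im\lambda$. With $\delta=4/d$ we have
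\begin{align}
 \alpha<\delta\le\frac1{125},\qquad 50\delta\le\theta\le2-50\delta.
\label{small}
\end{align}
We identify a function $u(r)$ on $(0,\infty)$ with the radial function
$|x|^{-(d-1)/2}u(|x|)$. Then the equation becomes $\op Lu=F(u)$, where
\begin{gather*}
 \op L=i\pa_t+\tfrac12\pa_r^2-m_1,\qquad F(u)=\lambda m_2N(u),\qquad
 N(u)=|u|^\alpha u,\\
 m_1(r)=\frac{(d-1)(d-3)}{8r^2},\qquad m_2(r)=r^{-\theta+\alpha/2}.
\end{gather*}
Some auxiliary equations will be posed on $\T=\R/2\mathbb Z$. There $m_1$,
$m_2$ denote smooth positive periodic functions which agree with the above on
$[1/10,19/10]$.

\begin{lem}\label{lem_N}
For $z,w\in\C$ we have $|N(z+w)-N(z)-N(w)|\lesssim|z|^\alpha|w|$.
\end{lem}
\begin{proof}
If $|w|\le|z|$, use the mean value theorem. Otherwise symmetry gives the
bound $|w|^\alpha|z|\le|z|^\alpha|w|$.
\end{proof}

Let $\op U(t)$ be the group generated by $\op Lu=0$ on $L^2(0,\infty)$, and
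put $\op Df(t)=-i\int_0^t\op U(t-t')f(t')\,dt'$. We define
\[
 b=\frac{2+\theta}{4},\qquad \frac1q=\frac{1-\delta}{2},\qquad
 \beta=b+\frac\delta2,\qquad \frac1\gamma=\frac{1+b}{2}.
\]
Primes on exponents denote H\"older conjugates. By \eqref{small},
\begin{align}
 \frac12<b<\beta<\frac1\gamma<1,\qquad
 \frac1{\gamma'}=\frac{2-\theta}{8}>6\alpha.
\label{expo}
\end{align}
On a time interval $[0,T]$ with $T\le1$ we use the norms
\begin{align*}
 \|Z\|_X&=\|r^{-b}Z\|_{L^\gamma_tL^q_r},\\
 \|Z\|_S&=\|Z\|_{L^\infty_tL^2_r}
   +\|\max\{1,r^{-b}\}Z\|_{L^{2/\beta}_tL^q_r},\\
 [\op V]&=\|\min\{r^{2b},r^{2b-1+\delta}\}\op V\|_{L^{\gamma'}_tL^{1/\delta}_r}.
\end{align*}
Note that $\|Z\|_X\le\|Z\|_S$. The function
$\min\{r^{2b},r^{2b-1+\delta}\}m_2r^{\alpha b}$ is bounded, and it is
$O(r^{-\theta/2+3\delta})$ at infinity. So H\"older's inequality gives
\begin{align}
 [m_2|Z|^\alpha]\lesssim
 \bigl\|\,\|r^{-b}Z(t)\|_{L^q}^\alpha\bigr\|_{L^{\gamma'}_t}.
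\label{pot}
\end{align}
Let $\op M_l$ be convolution with a standard even mollifier supported in
$[-l,l]$.

\begin{lem}\label{lem_linear}
The following statements hold, with constants independent of $T\le1$.
\begin{enumerate}
\item[\rm(i)] $\|\op U(\cdot)f\|_S\lesssim\|f\|_{L^2}$ and
$\|\op Df\|_S\lesssim\|f\|_{L^1L^2}$.
\item[\rm(ii)] $\|\op D(\op VZ)\|_S\lesssim[\op V]\|Z\|_S$ and
$\|\op D(\op VZ)\|_X\lesssim[\op V]\|Z\|_X$.
\item[\rm(iii)] If $W=W(r)$ is supported in $[1/2,3/2]$ and $l\le1/4$, then
\[
 \|\op D(1-\op M_l)(Wf)\|_S\lesssim l^{1/2}\|W\|_{L^2}\|f\|_{L^2L^2}.
\]
\item[\rm(iv)] $\op D$ maps finite measures on $[0,T]\times[1/10,4]$ into
$X$. It turns bounded weak-$*$ convergent sequences into norm convergent ones.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\op J(x)=x^{1/2}J_{d/2-1}(x)$, where $J_{d/2-1}$ is the Bessel function.
Then $|\op J(x)|\lesssim\min\{1,x^{(d-1)/2}\}$ and $|\op J'|\lesssim1$. If
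$\tilde f$ is the unitary Hankel transform of $f$, then for $t>0$
\begin{align}
 \op U(t)f(r)&=\int_0^\infty e^{-it\xi^2/2}\op J(r\xi)\tilde f(\xi)\,d\xi
 \label{hankel}\\
 &=c_0t^{-1/2}\int_0^\infty e^{i(r^2+y^2)/2t}\op J(ry/t)f(y)\,dy,
 \qquad|c_0|=1.
 \label{kernel}
\end{align}
For $c\in\{0,b\}$ the kernel is $O(t^{-1/2}(ry/t)^{c/\delta})$.
Interpolation with the conservation of the $L^2$ norm gives
\begin{align}
 \|r^{-c}\op U(t)f\|_{L^q}\lesssim|t|^{-c-\delta/2}\|r^cf\|_{L^{q'}}.
\label{disp}
\end{align}
The $TT^*$ argument and Minkowski's inequality yield (i).

We recall the Christ--Kiselev lemma \cite{CK}: an integral operator in time
which is bounded from $L^{p_1}$ to $L^{p_2}$ (with values in Banach spaces),
$p_1<p_2$, remains bounded when its kernel is restricted to $t'<t$. With (i)
and its dual, it gives
$\|\op Df\|_S\lesssim\|\min\{1,r^b\}f\|_{L^{(2/\beta)'}L^{q'}}$.
Since $1/q'-1/q=\delta$ and $1/\gamma'<1-\beta$, the first estimate in (ii)
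follows from H\"older's inequality.

Next let $b_1=b/(1-\delta)\in(1/2,1)$. In \eqref{kernel} we set $r=t\xi$ and
apply Plancherel's theorem in the variable $1/t$. As $t^{-2b_1}\le t^{-2}$,
we obtain a form of the smoothing estimate of \cite{KY}:
\[
 \int_0^1\|r^{-b_1}\op U(t)f\|_{L^2}^2dt
 \lesssim\iint\xi^{-2b_1}\op J(\xi y)^2|f(y)|^2\,\frac{dy}{y}\,d\xi
 =C\|r^{b_1-1}f\|_{L^2}^2.
\]
Interpolating with $\|\op U(\cdot)f\|_{L^1L^\infty}\lesssim\|f\|_{L^1}$, and
using $(1+\delta)/2<1/\gamma$, we get
$\|\op U(\cdot)f\|_X\lesssim\|r^{b-1+\delta}f\|_{L^{q'}}$. From \eqref{disp}
and $\beta\gamma<1$ we also get
$\|\op U(\cdot)f\|_X\lesssim\|r^{b}f\|_{L^{q'}}$. We apply these to the parts
of $\op VZ$ in $r>1$ and in $r\le1$, respectively. The inequalities of
Minkowski and H\"older give the second estimate in (ii).

For $r\in[1/2,3/2]$ we have
$|(1-\op M_l)[\op J(\cdot\,\xi)](r)|^2\lesssim\min\{1,l\xi\}^2\le l\xi$.
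By \eqref{hankel} and Plancherel's theorem in $t$,
\[
 \|(1-\op M_l)\op U(t)f(r)\|_{L^2_t}^2\lesssim l\,\|f\|_{L^2}^2.
\]
Multiply by $|W(r)|^2$ and integrate in $r$. Then duality, (i) and the
Christ--Kiselev lemma give (iii).

Finally, let $\dirac_y$ be the Dirac mass at $y\in[1/10,4]$. Since $bq>1$,
\eqref{kernel} gives $\|r^{-b}\op U(t)\dirac_y\|_{L^q}\lesssim t^{-\beta}$.
By dominated convergence, $r^{-b}\op U(t)\dirac_y\in L^q$ is continuous in
$(t,y)$ for $t>0$. As $\beta\gamma<1$, the map
$(t',y)\mapsto\one_{t>t'}\op U(t-t')\dirac_y$ is continuous from the compact
set $[0,T]\times[1/10,4]$ into $X$. Integration against the measures
proves (iv).
\end{proof}

The next lemma shows that a near-zero really emits slow waves.

\begin{lem}\label{lem_const}
If $\mu>0$ is large enough, then
\[
 c_*:=\iint_{\R^2}e^{i(\xi+\tau/2)}\,
 \pa_\xi^8\bigl[N(\xi^2+\mu+i\tau)\bigr]\,d\tau\,d\xi>0.
\]
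\end{lem}
\begin{proof}
The integrand is $O((1+\xi^2+|\tau|)^{\alpha-3})$, hence integrable. Put
$z=\xi^2+\mu$. The function
$N(z+i\tau)=(z+i\tau)^{1+\alpha/2}(z-i\tau)^{\alpha/2}$ extends
holomorphically in $\tau$ to the upper half plane slit along $[iz,i\infty)$.
We move the $\tau$-contour to the rays $\arg\tau=3\pi/4$ and
$\arg\tau=\pi/4$, take $\pa_\xi^8$ outside, and then fold the contour onto
the slit. The $\tau$-integral becomes $\pa_\xi^8I(\xi)$, where
\[
 I(\xi)=2\sin\frac{\pi\alpha}{2}\int_0^\infty
 e^{-(z+x)/2}x^{1+\alpha/2}(2z+x)^{\alpha/2}dx.
\]
Thus $c_*=\int e^{i\xi}I(\xi)\,d\xi$, which is real. As $\mu\to\infty$,
$e^{\mu/2}\mu^{-\alpha/2}c_*$ tends to a positive multiple of
$\int e^{i\xi-\xi^2/2}d\xi>0$.
\end{proof}

We fix such a $\mu$.

\section{A rough lower estimate for the lifespan}\label{sec_rough}
By the $L^2$ theory (\cite{Ts}, \cite[Section 4.6]{Ca}), the solution with
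datum $u_0$ exists on $[0,T]$ if $T^{1-\theta/2}\|u_0\|_{L^2}^\alpha$ is
small, and its $L^2$ norm tends to infinity at $T(u_0)$ if $T(u_0)<\infty$.
This gives the lower bound in \eqref{goal}.

We shall also use the perturbed equation
\begin{align}
 Y=\op D\bigl(F(V+Y)-F(V)+H\bigr),\qquad 0\le t\le T.
\label{eqY}
\end{align}
Here $H\in L^1L^2$, and $V$ is bounded and supported in a compact subset of
$[0,T]\times(0,\infty)$. The same contraction argument in the Strichartz
spaces on $\R^d$ gives a unique maximal solution $Y$, which continues as long
as $\|Y(t)\|_{L^2}$ stays bounded. On compact subintervals of its interval of
existence, $Y\in C_tL^2$ depends continuously on
$(V,H)\in L^\infty\times L^1L^2$, provided $V$ is supported in a fixed compact
set. Continuity in $(V,H)$ will always be meant in this sense. On such
subintervals $\|Y\|_S$ is finite, by Lemma~\ref{lem_linear}(i), the dual
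Strichartz estimate and the Christ--Kiselev lemma.

\section{A blow-up lemma}\label{sec_blowup}
In this section the constants depend only on $d$, $\theta$, $\lambda$. In
particular they do not depend on the small number $T>0$. Fix a smooth $\chi$
with $0\le\chi\le1$, which equals $1$ on $[3/4,5/4]$ and is positive exactly
on $(1/2,3/2)$. For $0\le t<T$ and $r\in[0,2]$ we put
\[
 s=T-t,\qquad
 \ell(t,r)=\bigl(s+\cos^6(\pi r/2)\bigr)^{1/6}\asymp s^{1/6}+|r-1|.
\]
Let $\eta>0$ be a small constant, depending only on $\alpha$, to be fixed
below. For $a=(a_0,\dots,a_5)$ in $\op B=\{a\in\R^6:|a|\le\eta/4\}$ we define
positive functions $U_a$ on $\T$ by
\[
 \frac{1}{m_2U_a^{\alpha}}
 =\ell(0,r)^6+\chi(r)\sum_{j=0}^5a_jT^{1-j/6}\frac{(r-1)^j}{j!},
\]
and we set $\psi_a=\chi U_a\in C_c^\infty(0,\infty)$. We call $(a,V,H)$
\emph{admissible} if $a\in\op B$, the pair $(V,H)$ is as in
Section~\ref{sec_rough}, and
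\begin{align}
\begin{gathered}
 V=0\ \text{ on }[T/2,T]\times[1/2,3/2],\\
 [m_2|V|^\alpha]\le T^{1/\alpha},\qquad
 \|\op DH-\op U(\cdot)\psi_a\|_X\le1.
\end{gathered}
\label{adm}
\end{align}

\begin{lem}\label{lem_blowup}
If $T$ is small enough, there is a continuous map $\Phi$ from the set of
admissible triples into $\op B$ with the following property. Whenever
$\Phi(a,V,H)=a$, the solution of \eqref{eqY} exists on $[0,T)$, and
$\|Y(t)\|_{L^2}\asymp s^{-1/\alpha+1/12}$ for $t$ close to $T$.
\end{lem}

\begin{proof}
\emph{Step 1: the splitting.}
Let $s_n=2^{-n}T$. When $s_{n+1}<s\le s_n$, we put
$\Omega=\{|r-1|\le s_n^{1/12}\}$ and $\op M=\op M_{l}$ with $l=s_n^{11/12}$.
Given $Y$, let $U$ solve on $\T$
\begin{align}
\begin{gathered}
 \op LU=F(U)+f,\qquad U(0)=U_a,\\
 f=\op M\bigl[\one_\Omega\bigl(F(Y)-F(U)-F(Y-U)\bigr)\bigr].
\end{gathered}
\label{eqU}
\end{align}
As an element of any $H^j(\T)$, $f$ is locally Lipschitz in $U\in L^\infty$
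and continuous in $Y\in L^2$. So \eqref{eqU} has a unique local solution,
which is smooth in $r$ and depends continuously on $(a,V,H)$. It continues as
long as $t<T$, $Y$ exists, and $|U|$ stays bounded above and away from zero.
We set $Z=Y-\chi U$ and
\begin{gather*}
 \Theta=\frac1{m_2|U|^\alpha},\qquad \tau=\Theta-\ell^6,\qquad
 \vartheta=\im\frac{\pa_rU}{U}-\frac\nu\alpha\frac{\pa_r\Theta}{\Theta},\\
 a_j(t)=s^{j/6-1}\pa_r^j\tau(t,1)\quad(0\le j\le5).
\end{gather*}
Then $a(0)=a$. With $\op R=i(\frac12\pa_r^2U-m_1U-f)/U$, equation \eqref{eqU}
reads $\pa_tU/U=(1-i\nu)/(\alpha\Theta)+\op R$. Hence
\begin{align}
 \pa_t\tau=-\alpha\Theta\re\op R,\qquad
 \pa_t\vartheta=\pa_r(\im\op R+\nu\re\op R).
\label{ode}
\end{align}

In Steps 2--4 we work on an interval $[0,t_*]$, $t_*<T$, on which $Y$ and $U$
exist, $|a(t)|\le\eta$, and
\begin{align}
 \|\pa_r^6\tau(t)\|_{L^\infty}\le\eta,\qquad
 \|\vartheta(t)-\vartheta(0)\|_{L^\infty}\le1,\qquad
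 \|Z\|_{X(0,t)}\le s^{-2}.
\label{boot}
\end{align}
We shall improve \eqref{boot}. Taylor's formula at $r=1$ gives
$|\tau|+\ell|\pa_r\tau|\le C\eta\ell^6$ with an absolute constant $C$. We fix
$\eta$ so that $C\eta\le\alpha/2$. Since
$|\vartheta(0)|\lesssim\ell(0,r)^{-1}\le\ell^{-1}$, we obtain
\begin{align}
 \frac1\Theta\le\frac{1+\alpha}{\ell^6},\qquad |U|\asymp\ell^{-6/\alpha},
 \qquad |\pa_rU|\lesssim\frac{|U|}{\ell}.
\label{sizeU}
\end{align}
Put $z(t)=s^3\|r^{-b}Z(t)\|_{L^q}$. Summing over dyadic intervals in $s$, we
get $\|z\|_{L^\gamma}\lesssim1$ from \eqref{boot}. By Lemma~\ref{lem_N} and
\eqref{sizeU}, for each $j\ge0$,
\begin{align}
 |\pa_r^jf|\lesssim s^{-11j/12-5}z(t),\qquad
 \ell\lesssim s^{1/12}\ \text{ on the support of }f.
\label{estf}
\end{align}

\emph{Step 2: the rough part.}
By Lemma~\ref{lem_N} we can write
\[
 F(V+Y)-F(V)-F(Y)=\op V_0Y,\qquad F(Y)-F(\chi U)-F(Z)=\op V_1Z,
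\]
where $|\op V_0|\lesssim m_2|V|^\alpha$ and
$|\op V_1|\lesssim\ell^{-6}\one_{[1/2,3/2]}$. By \eqref{sizeU} we have
$\op L(\chi U)=F(\chi U)+f+e$ with $\|e(t)\|_{L^2}\lesssim1$, because $e$ is
supported where $\ell\asymp1$. Thus $Z$ solves the linear equation
\begin{align}
 Z=R+\op D(\op VZ)+\op D(\op AZ),
\label{eqZ}
\end{align}
in which
\begin{align*}
 R&=\op DH-\op U(\cdot)\psi_a+\op D(\op V_0\chi U-e),\qquad
 \op V=\op V_0+\lambda m_2|Z|^\alpha,\\
 \op Aw&=(1-\one_\Omega)\op V_1w+(1-\op M)(\one_\Omega\op V_1w).
\end{align*}
We have $|\chi U|\lesssim T^{-1/\alpha}$ on the support of $V$. So
\eqref{adm} and Lemma~\ref{lem_linear} give $\|R\|_X\lesssim1$. They also
bound $\|R\|_S$ by a number which depends on $T$ and $H$, but not on $t_*$.
By \eqref{pot} and \eqref{expo},
\[
 [\op V]\lesssim T^{1/\alpha}+\|s^{-3\alpha}z^\alpha\|_{L^{\gamma'}}
 \lesssim T^\alpha.
\]
Outside $\Omega$ we have $|\op V_1|\lesssim s^{-1/2}$. Inside $\Omega$ we use
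Lemma~\ref{lem_linear}(iii) on each dyadic time interval, with
$W=\one_\Omega(s_n+|r-1|^6)^{-1}$ and $\|W\|_{L^2}\lesssim s_n^{-11/12}$.
This gives
\[
 \|\op D\op Aw\|_S\lesssim
 \sum_n\bigl(s_n^{1/2}+s_n^{11/24}s_n^{-11/12}s_n^{1/2}\bigr)\|w\|_S
 \lesssim T^{1/24}\|w\|_S.
\]
Therefore, for small $T$, the operator $\op D\op V$ has norm at most $1/4$ on
$X$ and on $S$, and $\op D\op A$ has norm at most $1/4$ on $S$. In particular
\begin{align}
 \|Z\|_S\le2\|R\|_S.
\label{ZS}
\end{align}
To get a bound independent of $\|R\|_S$, let $Z_0\in S$ solve
$Z_0=R+\op D(\op VZ_0)$. Then $\|Z_0\|_X\lesssim1$. The difference
$Z_1=Z-Z_0$ satisfies $Z_1=\op D(\op V+\op A)Z_1+\op D\op AZ_0$, so
\[
 \|Z_1\|_{S(0,t)}\lesssim\|\op AZ_0\|_{L^1(0,t;L^2)}\lesssim s^{-1}\|Z_0\|_X.
\]
Thus $\|Z\|_{X(0,t)}\lesssim s^{-1}$, which improves the last bound in
\eqref{boot}.

\emph{Step 3: the smooth part.}
Let $k=\lceil24+12|\nu|\rceil$ and $K=\lceil6/\alpha\rceil+k$. By
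\eqref{range}, $K/24\ge d/16\ge k+5$. For $j=k+n$, $0\le n\le K$, put
\[
 \omega_j=\ell^{K-n}s^{23n/24},\qquad
 \op N(t)^2=\sum_{j=k}^{k+K}\|\omega_j\pa_r^jU\|_{L^2(\T)}^2.
\]
Since $s\le\ell^6$ and $|\pa_r\ell|\lesssim1$, we have
\begin{align}
 \frac{\pa_t\omega_j}{\omega_j}\le
 -\Bigl(\frac1\alpha+\frac k6\Bigr)\ell^{-6},\qquad
 |\pa_r\omega_j|\lesssim s^{-23/24}\omega_{j+1},\qquad
 \omega_j\lesssim\ell^{j+6/\alpha}.
\label{weights}
\end{align}
Here $\omega_{k+K+1}=0$, as the last weight does not depend on $r$. By
\eqref{estf},
\begin{align}
 \omega_j|\pa_r^jf|\lesssim s^{(K-n)/12+n/24-k-5}z(t)\le z(t).
\label{wf}
\end{align}

Write
$\pa_r^j(m_1U+F(U))=m_1\pa_r^jU+\lambda m_2N'(U)\pa_r^jU+L_j$, where
$N'(U)w=|U|^\alpha w+\alpha|U|^{\alpha-2}U\re(\bar Uw)$. By \eqref{sizeU},
\begin{align}
 \im\bigl(\lambda m_2\bar w\,N'(U)w\bigr)
 \le\Bigl(\frac1\alpha+1+|\nu|\Bigr)\frac{|w|^2}{\Theta}
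 \le\Bigl(\frac1\alpha+\frac k6-1\Bigr)\frac{|w|^2}{\ell^6}.
\label{top}
\end{align}
To estimate $L_j$, divide $\T$ at each time into intervals $I$ on which
$\ell\asymp|I|$. Let $\tilde U$ be the function $|I|^{6/\alpha}U|_I$, rescaled
to $[0,1]$. Then $|\tilde U|\asymp1$ and $|\tilde U'|\lesssim1$. The
Gagliardo--Nirenberg inequality for $\tilde U'$ gives
\[
 \|\tilde U^{(l)}\|_{L^{2(j-1)/(l-1)}}
 \lesssim\bigl(1+\|\tilde U^{(j)}\|_{L^2}\bigr)^{(l-1)/(j-1)},
 \qquad1\le l\le j.
\]
In every term of $L_j$, the orders $l_i\ge1$ of the derivatives of $U$ satisfy
$\sum(l_i-1)\le j-2$. Hence
\[
 \|L_j\|_{L^2(I)}\lesssim|I|^{-6}|I|^{1/2-j-6/\alpha}
 \bigl(1+\|\tilde U^{(j)}\|_{L^2}\bigr)^{(j-2)/(j-1)}.
\]
The last exponent is less than $1$, and
$\|\pa_r^jU\|_{L^2(I)}=|I|^{1/2-j-6/\alpha}\|\tilde U^{(j)}\|_{L^2}$. So
Young's inequality and the third bound in \eqref{weights} give
\begin{align}
 \int\omega_j^2|\pa_r^jU||L_j|\,dr
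 \le\int\ell^{-6}\omega_j^2|\pa_r^jU|^2dr+C\int\ell^{-6}dr.
\label{lot}
\end{align}
The last integral is $O(s^{-5/6})$. With $U_j=\pa_r^jU$, equation \eqref{eqU}
yields
\begin{align*}
 \frac12\frac{d}{dt}\int\omega_j^2|U_j|^2
 ={}&\int\omega_j\pa_t\omega_j|U_j|^2
 +\int\omega_j\pa_r\omega_j\im(\bar U_jU_{j+1})\\
 &+\im\int\omega_j^2\bar U_j\bigl(\lambda m_2N'(U)U_j+L_j+\pa_r^jf\bigr).
\end{align*}
The first term on the right absorbs \eqref{top} and the first term in
\eqref{lot}. Using also \eqref{weights} and \eqref{wf}, we get
\[
 \frac{d}{dt}\op N^2\lesssim s^{-23/24}\op N^2+s^{-5/6}+z\,\op N.
\]
All the coefficients are integrable. Moreover $\op N(0)\lesssim1$, because
$|\pa_r^jU_a|\lesssim\ell(0,r)^{-j-6/\alpha}$. Therefore $\op N\lesssim1$.

\emph{Step 4: the ODE variables.}
The term $j=k$ in $\op N$ gives $\|\tilde U^{(k)}\|_{L^2}\lesssim|I|^{-3/2}$.
For $1\le l\le8$ we have
\[
 \|\tilde U^{(l)}\|_{L^\infty}\lesssim
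 \bigl(1+\|\tilde U^{(k)}\|_{L^2}\bigr)^{(l-1)/(k-3/2)}.
\]
As $k\ge24$, any product of derivatives of $\tilde U$ of total order at most
$8$ is $O(|I|^{-1})$. By \eqref{estf}, the derivatives of $f/U$ and
$\Theta f/U$ of order at most $6$ are $O(s^{1/(2\alpha)-12}z)$, hence
$O(s^2z)$. So \eqref{ode} gives
\[
 |\pa_t\pa_r^j\tau|\lesssim\ell^{3-j}+s^2z\quad(0\le j\le6),\qquad
 |\pa_t\vartheta|\lesssim\ell^{-4}+s^2z.
\]
Since $\|\pa_r^6\tau(0)\|_{L^\infty}\lesssim T^{1/6}$, the first two
quantities in \eqref{boot} are $O(T^{1/6})$. At $r=1$ we have $\ell=s^{1/6}$,
and so
\begin{align}
 \int_t^{t_*}|\pa_t\pa_r^j\tau(t',1)|\,dt'\lesssim s^{1/2}s^{1-j/6},
 \qquad0\le j\le5.
\label{tail}
\end{align}
For small $T$ we have improved all of \eqref{boot}. Together with
\eqref{sizeU} and \eqref{ZS}, this shows that $Y$ and $U$ exist, and that all
the above estimates hold, as long as $t<T$ and $|a(t)|\le\eta$.

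\emph{Step 5: the map $\Phi$.}
Let $\zeta_0$ be continuous with values in $[0,1]$, equal to $1$ on
$[0,\eta/2]$ and to $0$ on $[3\eta/4,\infty)$. Put
$\zeta(t)=\zeta_0(\max_{[0,t]}|a(\cdot)|)$ and
\[
 \Phi_j(a,V,H)=-T^{j/6-1}\int_0^T\zeta(t)\,\pa_t\pa_r^j\tau(t,1)\,dt,
 \qquad0\le j\le5.
\]
The integrand is taken to be zero once $\zeta$ has vanished. By \eqref{tail},
$|\Phi|\le CT^{1/2}\le\eta/4$.

To check continuity at a given triple, suppose first that $|a(t)|$ reaches
$\eta$ at a first time $t_1<T$. For nearby triples the integrand vanishes
after $t_1$, and continuous dependence on $[0,t_1]$ suffices. If there is no
such time, we have continuous dependence on each $[0,t_1]$ with $t_1<T$. By
\eqref{tail}, the rest of the integral is uniformly small when $t_1$ is close
to $T$.

Now let $\Phi(a,V,H)=a$. As long as $|a(\cdot)|\le\eta/2$ on $[0,t]$, we have
\[
 \pa_r^j\tau(t,1)=-\int_t^T\zeta(t')\,\pa_t\pa_r^j\tau(t',1)\,dt',
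\]
and \eqref{tail} gives $|a(t)|\le Cs^{1/2}\le\eta/4$. By continuity this
holds on all of $[0,T)$. Finally, $Z$ is bounded in $L^2$ by \eqref{ZS}, and
$\|\chi U(t)\|_{L^2}\asymp s^{-1/\alpha+1/12}$ by \eqref{sizeU}.
\end{proof}

\section{Emission of slow waves in the large time}\label{sec_wave}
We fix $T\le1$ as in Lemma~\ref{lem_blowup}, and a number
$0<\kappa<\alpha/(m+1)$. We shall construct an approximate solution $V$ whose
error $H$ generates $\psi_a$.

Let $y_j=j/n$, where $j$ runs over the integers with $1/2<y_j<3/2$. By
Lemma~\ref{lem_linear}(iv) and the compactness of $\op B$, we can fix $n$ so
that
\begin{align}
 \Bigl\|\op U(\cdot)\Bigl(\psi_a-\frac1n\sum_j\psi_a(y_j)\dirac_{y_j}\Bigr)
 \Bigr\|_X\le\frac12\qquad\text{for all }a\in\op B.
\label{riemann}
\end{align}
We define continuous positive functions $c_j$ on $\op B$ by
\begin{align}
 |\lambda|c_*\,y_j^{-3}m_2(y_j)\,c_j(a)^{1+\alpha}=\frac1n\psi_a(y_j).
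\label{cj}
\end{align}
Let $h>0$ be small with $1/h\in4\pi n^2\mathbb N$, so that
$e^{iy_j^2/2h}=1$ for all $j$. The number $1/h$ plays the role of $R$ in the
introduction. From now on constants may depend on everything fixed so far,
but not on $h$ or $a$. We write $L=|\log h|$, and $O(h^\infty)$ means
$O(h^j)$ for every $j$.

We use the pseudo-conformal change of variables
\begin{gather*}
 \op Tv(t,r)=A\Bigl(\frac ht\Bigr)^{1/2}e^{ir^2/2t}v(\sigma,y),\qquad
 \sigma=-\frac{h^2}{t},\quad y=\frac{hr}{t},\\
 A=h^{-(5+2\alpha)/(1+\alpha)}\le h^{-5+2\alpha}.
\end{gather*}
It transforms $\op Lu=F(u)$ into $(i\pa_\sigma+\frac12\pa_y^2)v=G$, where
\[
 G=m_1(y)v+\lambda g(\sigma)m_2(y)N(v),\qquad
 g(\sigma)=A^\alpha(h/|\sigma|)^{2-\theta}.
\]
We work with $y\in\T$ and $\sigma\in\op I=[-h^\kappa,-h^2]$. This corresponds
to $t_0\le t\le1$, where $t_0=h^{2-\kappa}$. The near-zeros will be located at
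$(\sigma,y)=(-h,y_j)$, that is, at $(t,r)=(h,y_j)$. Put
\begin{gather*}
 \rho_0(\sigma)=(|\sigma+h|+h^2)^{1/2},\qquad
 \rho(\sigma,y)=\bigl(\rho_0^2+\operatorname{dist}(y,\{y_j\})^2\bigr)^{1/2},\\
 g_1=1+g,\qquad
 \Gamma_k(\sigma)=h^{\kappa/2}+\int_{-h^\kappa}^\sigma g_1\rho_0^{5/2-k}d\sigma'.
\end{gather*}
For $|\sigma|\ge h/2$ we have
$g_1\lesssim|\sigma|^{-5\alpha}\lesssim\rho_0^{-10\alpha}$, because
$2-\theta\ge5\alpha$. For $|\sigma|\le h/2$ we have
$g_1\lesssim h^{-5\alpha}(h/|\sigma|)^{2-\theta}$ and $\rho_0\asymp h^{1/2}$.
Integration gives
\begin{gather}
 \int_{\op I}g_1\,d\sigma\lesssim
 h^{\kappa(1-5\alpha)}+Lh^{\min\{1,\theta\}-5\alpha}\lesssim h^{\kappa/2},
 \qquad \Gamma_1+\Gamma_2\lesssim h^{\kappa/2},
 \label{intg}\\
 \Gamma_8\lesssim h^{-7/2-5\alpha},\qquad
 \Gamma_k(\sigma)\lesssim|\sigma|^{-k/2}\quad(\sigma\le-2h).
 \label{Gk}
\end{gather}
Likewise $\Gamma_3\lesssim h^{\kappa/2}$ for $\sigma\le-h/2$. Since
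$h^{-1/4}\int_{-h/2}^{-h^2}|\sigma|g_1d\sigma\lesssim h^{7/4-5\alpha}$, it
follows that
\begin{align}
 \Bigl|\int_{-h}^\sigma\Gamma_3\,d\sigma'\Bigr|\lesssim h^{\kappa/2}|\sigma+h|
 \qquad(\sigma\in\op I).
\label{G3}
\end{align}

The function $v$ must not vanish, but it must be negligible where we cut it
off. To arrange this, let $B(y)=h^{6\chi_0(y)}$. Here
$\chi_0\in C^\infty(\T)$ takes values in $[0,1]$, vanishes on $[2/5,8/5]$ and
equals $1$ outside $(3/10,17/10)$. Note that $|\pa_y^kB|\lesssim L^kB$. Choose
smooth cut-off functions $\phi_j$ with values in $[0,1]$ and disjoint supports
in $[2/5,8/5]$, such that $\phi_j=1$ near $y_j$. Put
$\varpi=i|\lambda|/\lambda$ and
\begin{gather*}
 Q=1-\sum_j\phi_j+\sum_jc_j(a)\bigl(y_j^2(y-y_j)^2+\mu h^2\bigr)\phi_j,\\
 v_0=\varpi\,e^{i(\sigma+h)\pa_y^2/2}(BQ),\qquad
 e_{jl}=e^{i(\sigma+h)\pa_y^2/2}\bigl((y-y_j)^l\phi_j\bigr)\quad(l=0,1).
\end{gather*}
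Since $|\sigma+h|\le h^\kappa$, we may replace the exponentials by Taylor
polynomials of high degree, with errors smaller than any given power of $h$.
Hence, in every $C^k(\T)$ norm, $B^{-1}e_{jl}$ is bounded and
$B^{-1}v_0=\varpi Q+O(h^{\kappa/2})$. In a fixed neighborhood of $y_j$ we get
\begin{align}
 v_0=\varpi c_j(a)\bigl(y_j^2(y-y_j)^2+iy_j^2(\sigma+h)+\mu h^2\bigr)
 +O(h^\infty),
\label{model}
\end{align}
together with all derivatives in $y$. In particular
\begin{align}
 |B^{-1}v_0|\asymp\rho^2,\qquad|\pa_y^k(B^{-1}v_0)|\lesssim\rho^{2-k}.
\label{v0}
\end{align}

Let $\phi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. Let
$P_\sigma$ be the Fourier multiplier on $\T$ with symbol
$\phi(|\sigma|\xi/c)$.

\begin{lem}\label{lem_weight}
We can fix $c\in(0,1/20)$ so that, for every $k$ and all $\sigma'\le\sigma$ in
$\op I$,
\[
 \|B^{-1}e^{i(\sigma-\sigma')\pa_y^2/2}P_{\sigma'}(Bf)\|_{H^k}
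 \lesssim h^{-\kappa/16}\|f\|_{H^k}.
\]
\end{lem}
\begin{proof}
On the support of the symbol we have $|(\sigma-\sigma')\xi|\le2c$. Since
$|\sigma'|\le h^\kappa$, non-stationary phase shows that the kernel of
$e^{i(\sigma-\sigma')\pa_y^2/2}P_{\sigma'}$ and its derivatives are
$O(h^\infty)$ at distance at least $3c$ from the origin. So, up to a
negligible error, this operator is a convolution which is bounded on $L^2$ and
has its kernel supported in $[-4c,4c]$. On an interval of length $10c$, the
values of $B$ differ by a factor at most $h^{-C_0c}$, where $C_0$ depends only
on $\chi_0$. A partition of unity gives the bound $CL^{2k}h^{-C_0c}$. It
remains to choose $C_0c<\kappa/16$.
\end{proof}

Fix an integer $k_0\ge14/\kappa$. Let $\op K$ be the closed convex set of
$w\in C(\op I;H^{k_0}(\T))$ such that
\begin{align}
 \|w(\sigma)\|_{H^k}\le h^{-\kappa/8}\Gamma_k(\sigma)\quad(1\le k\le k_0),
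 \qquad |w|\le h^{\kappa/4}\rho^2.
\label{K}
\end{align}
For $(a,w)\in\op B\times\op K$ we put $v=v_0+Bw$, form $G$ from $v$, and define
\begin{align*}
 \tilde w(\sigma)&=-iB^{-1}\int_{-h^\kappa}^\sigma
 e^{i(\sigma-\sigma')\pa_y^2/2}P_{\sigma'}G(\sigma')\,d\sigma',\\
 \Psi(a,w)&=\tilde w-\sum_j\sum_{l=0,1}\pa_y^l\tilde w(-h,y_j)\,B^{-1}e_{jl}.
\end{align*}
If $\Psi(a,w)=w$, then
\begin{align}
 \bigl(i\pa_\sigma+\tfrac12\pa_y^2\bigr)v=P_\sigma G.
\label{trunc}
\end{align}

\begin{lem}\label{lem_Psi}
For small $h$, the map $\Psi$ sends $\op B\times\op K$ continuously into a
compact subset of $\op K$.
\end{lem}
\begin{proof}
By \eqref{v0} and \eqref{K}, $|B^{-1}v|\asymp\rho^2$. For fixed $\sigma$,
divide $\T$ into intervals $I$ on which $\rho\asymp|I|$. There are boundedly
many of each dyadic length. We rescale $I$ to unit length and apply Moser's
composition estimate, which is possible since $N$ is smooth away from zero.
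This gives
\begin{align}
 \|\pa_y^kN(B^{-1}v)\|_{L^2(I)}\lesssim
 |I|^{5/2+2\alpha-k}+\|\pa_y^kw\|_{L^2(I)}.
\label{moser}
\end{align}
As $N(v)=B^{1+\alpha}N(B^{-1}v)$, summation yields
\begin{align}
 \|G\|_{H^k}+\|B^{-1}G\|_{H^k}\lesssim
 L^kg_1\bigl(1+\rho_0^{5/2-k}+\|w\|_{H^k}\bigr).
\label{estG}
\end{align}
Since $\Gamma_k$ is increasing, Lemma~\ref{lem_weight}, \eqref{intg} and
\eqref{K} give $\|\tilde w\|_{H^k}\lesssim h^{-\kappa/10}\Gamma_k$. The case
$k=2$ shows that the coefficients of $B^{-1}e_{jl}$ are
$O(h^{-\kappa/10}h^{\kappa/2})$. Thus $w^\sharp=\Psi(a,w)$ satisfies
\begin{align}
 \|w^\sharp(\sigma)\|_{H^k}\lesssim h^{-\kappa/10}\Gamma_k(\sigma).
\label{sharp}
\end{align}
This implies the first condition in \eqref{K}. With $k=1$, it also implies the
second one outside a fixed neighborhood of the points $y_j$.

Near $y_j$ we have $B=1$ and
$i\pa_\sigma w^\sharp=-\frac12\pa_y^2w^\sharp+P_\sigma G$. By construction,
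$w^\sharp$ and $\pa_yw^\sharp$ vanish at $(-h,y_j)$. The kernel of $P_\sigma$
decays rapidly on the scale $|\sigma|\lesssim\rho$, so the bound
$|G|\lesssim g_1\rho^2$ implies $|P_\sigma G|\lesssim g_1\rho^2$. Also $\rho$
increases with $|\sigma+h|$. We integrate from $-h$ to $\sigma$, using
\eqref{sharp} with $k=3$, \eqref{G3} and \eqref{intg}. We find
\[
 |w^\sharp(\sigma,y)|\lesssim
 h^{2\kappa/5}\bigl(|y-y_j|^2+|\sigma+h|\bigr)+h^{\kappa/2}\rho^2
 \lesssim h^{2\kappa/5}\rho^2.
\]
Hence $w^\sharp\in\op K$. For fixed $h$, $|v|$ is bounded away from zero, so
$\Psi$ is continuous. The functions $B\tilde w$ are trigonometric polynomials
of bounded degree, and they are uniformly bounded and Lipschitz in $\sigma$.
This gives the compactness.
\end{proof}

Let $\chi_1$ be smooth with values in $[0,1]$, equal to $1$ on $[3/10,17/10]$
and supported in $[1/5,9/5]$. For $(a,w)\in\op B\times\op K$ and
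$t_0\le t\le T$ we set
\begin{gather*}
 V=\op T(\chi_1v),\qquad H=(h/t)^2\,\op T(\chi_1E+E'),\\
 E=(1-P_\sigma)G,\qquad
 E'=\lambda gm_2(\chi_1^{p}-\chi_1)N(v)-\chi_1'\pa_yv-\tfrac12\chi_1''v.
\end{gather*}
For $t<t_0$ we set $V=H=0$. For fixed $h$, the pair $(V,H)$ depends
continuously on $(a,w)$. If \eqref{trunc} holds, a direct computation gives
\begin{align}
 \op LV=F(V)-H\qquad(t_0<t<T).
\label{eqV}
\end{align}

\begin{lem}\label{lem_adm}
For small $h$, the triple $(a,V,H)$ is admissible for all
$(a,w)\in\op B\times\op K$.
\end{lem}
\begin{proof}
The function $V$ is supported where $r\asymp t/h$, which gives the first
condition in \eqref{adm}. There we have
$m_2|V|^\alpha\lesssim h^{-5\alpha}r^{-\theta}$. By \eqref{small} and
\eqref{expo},
\[
 [m_2|V|^\alpha]\lesssim
 h^{-5\alpha}\bigl\|\min\{1,(h/t)^{\theta/2-2\delta}\}\bigr\|_{L^{\gamma'}}
 \le h^{-5\alpha}\|(h/t)^{6\alpha}\|_{L^{\gamma'}}\lesssim h^\alpha.
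\]
This gives the second condition. For the third, write $H=H_1+H_2$ with
\[
 H_1=\one_{h/2\le t\le2h}\,(h/t)^2\,\op T(\chi_1E).
\]

We first show that $H_2$ is negligible. We have
$\|(h/t)^2\op Tf\|_{L^1_tL^2_r}=A\|f\|_{L^1_\sigma L^2_y}$. On the support of
$E'$ we have $B=h^6$, so $\|E'\|_{L^2}\lesssim h^6g_1$. For $\sigma\le-2h$,
\eqref{estG} and \eqref{Gk} give
\[
 \|E\|_{L^2}\lesssim|\sigma|^{k_0}\|G\|_{H^{k_0}}
 \lesssim h^{-1}|\sigma|^{k_0/2}\le h^6.
\]
By \eqref{Gk} and \eqref{K},
\begin{align}
 \|w(\sigma)\|_{H^8}\lesssim h^{-15/4}\qquad(\sigma\in\op I).
\label{w8}
\end{align}
So for $\sigma\ge-h/2$ we have
$\|E\|_{L^2}\lesssim L^8|\sigma|^8g_1h^{-15/4}$, and the integral of this over
$[-h/2,-h^2]$ is $O(L^8h^{21/4-5\alpha})$. Since $A\le h^{-5}$, we conclude
that $\|H_2\|_{L^1L^2}\to0$, uniformly in $(a,w)$.

Now take any sequence of $(h,a,w)$ along which $h\to0$ and $a$ converges. We
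denote the limit again by $a$. We claim that $H_1$ is bounded in $L^1_{t,r}$
and that
\begin{align}
 H_1\rightharpoonup\frac in\sum_j\psi_a(y_j)\,\dirac_{(0,y_j)}.
\label{claim}
\end{align}
By Lemma~\ref{lem_linear}(i), (iv) and \eqref{riemann}, the claim implies the
third condition in \eqref{adm} for all small $h$.

In the rest of the proof $\sigma\in[-2h,-h/2]$, so that $g_1\asymp A^\alpha$.
Recall that $A^{1+\alpha}=h^{-5-2\alpha}$ and that $B=1$ near the points $y_j$.
By \eqref{moser}, \eqref{w8} and the Cauchy--Schwarz inequality on each
interval $I$, we have for $M\ge1$
\[
 \|\pa_y^8G\|_{L^1(\rho\ge Mh)}\lesssim
 A^\alpha\bigl(\max\{\rho_0,Mh\}^{2\alpha-5}+L^8h^{-15/4}\bigr).
\]
We integrate this in $\sigma$, and do the same with \eqref{estG} for $k=7$:
\begin{align}
 Ah^8\iint_{\rho\ge Mh}|\pa_y^8G|\,dy\,d\sigma
 &\lesssim M^{2\alpha-3}+L^8h^{1/4-2\alpha},
 \label{tight}\\
 Ah^8\int\|G\|_{H^7}\,d\sigma&\lesssim L^8h^{1/4-2\alpha}.
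 \label{lower}
\end{align}
We have $\|E\|_{L^1}\lesssim h^8\|\pa_y^8G\|_{L^1}$, and $\rho\ge h$
everywhere. So \eqref{tight} with $M=1$ shows that $H_1$ is bounded in $L^1$.

Let $f(t,r)$ be smooth, and put $\Xi=(t/h)^{1/2}\chi_1(y)f(t,ty/h)$. Then
\[
 \iint H_1f\,dr\,dt
 =A\iint e^{iy^2/2|\sigma|}\,\Xi\,(1-P_\sigma)G\,dy\,d\sigma.
\]
On the support of $\Xi$ the phase has frequency
$y/|\sigma|\ge1/(5|\sigma|)$, while the symbol of $P_\sigma$ is supported in
$|\xi|\le1/(10|\sigma|)$. Hence
$P_\sigma(e^{iy^2/2|\sigma|}\Xi)=O(h^\infty)$, and we may drop $P_\sigma$.
After eight integrations by parts in $y$, \eqref{lower} gives
\[
 \iint H_1f\,dr\,dt=A\iint e^{iy^2/2|\sigma|}\,\Xi\,
 \Bigl(\frac{|\sigma|}{y}\Bigr)^8\pa_y^8G\,dy\,d\sigma+o(1).
\]
The term $m_1v$ in $G$ contributes $o(1)$ by \eqref{w8}. By \eqref{tight}, the
region $\rho\ge Mh$ contributes $O(M^{2\alpha-3})+o(1)$. In the remaining
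region near $y_j$ we put
\[
 y=y_j+\frac{h\xi}{y_j},\qquad\sigma=-h+\frac{h^2\tau}{y_j^2},\qquad
 dy\,d\sigma=\frac{h^3}{y_j^3}\,d\xi\,d\tau.
\]
For bounded $(\xi,\tau)$ we have
\[
 \frac{y^2}{2|\sigma|}=\frac{y_j^2}{2h}+\xi+\frac\tau2+O(h),\qquad
 \Xi\to f(0,y_j),\qquad \frac{g}{A^\alpha}\to1.
\]
Moreover $h^{-2}w\to0$ locally uniformly by \eqref{K}, and
$\|\pa_\xi^8(h^{-2}w)\|_{L^2_\xi}\lesssim h^{11/2-15/4}$ by \eqref{w8}. So
\eqref{model} shows that $h^{-2}v\to\varpi c_j(a)(\xi^2+\mu+i\tau)$ locally in
$H^8_\xi$, uniformly for bounded $\tau$. The limit has no zero, so the
convergence is preserved by $N$. Letting $h\to0$ and then $M\to\infty$, we
obtain
\[
 \iint H_1f\,dr\,dt\to
 \lambda\varpi c_*\sum_jy_j^{-3}m_2(y_j)c_j(a)^{1+\alpha}f(0,y_j).
\]
Since $\lambda\varpi=i|\lambda|$, this is \eqref{claim} by \eqref{cj}.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm_main}.}\
Let $h$ be small. By Lemmas~\ref{lem_blowup}, \ref{lem_Psi} and \ref{lem_adm},
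\[
 (a,w)\longmapsto\bigl(\Phi(a,V,H),\ \Psi(a,w)\bigr)
\]
maps the closed convex set $\op B\times\op K$ continuously into a compact
subset of itself. By Schauder's theorem it has a fixed point. Let $Y$ be the
corresponding solution of \eqref{eqY}. It vanishes for $t\le t_0$. By
\eqref{eqV}, $V+Y$ solves $\op Lu=F(u)$ on $[t_0,T)$ with the datum $V(t_0)$.
Since $V$ is bounded in $L^2$, Lemma~\ref{lem_blowup} shows that this solution
blows up at time $T$ with the asserted rate.

Let $u^h$ be the associated radial solution on $\R^d$, and put
\[
 u(t,x)=h^{2/\alpha}u^h(t_0+h^2t,hx).
\]
Then $u$ solves the equation in \eqref{nls}, and its lifespan is
$h^{-2}(T-t_0)\le h^{-2}$. Its initial value is
\[
 u(0,x)=Ah^{2/\alpha-d/2}\,h^{\kappa d/2}e^{ih^\kappa|x|^2/2}\,
 v_1(h^\kappa|x|),
\]
where $v_1(y)=y^{-(d-1)/2}\chi_1(y)v(-h^\kappa,y)$. Since
$\tilde w(-h^\kappa)=0$, the function $v(-h^\kappa)$ is $v_0(-h^\kappa)$ plus a
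bounded linear combination of the functions $e_{jl}(-h^\kappa)$. So $v_1$ is
smooth, it is supported in $[1/5,9/5]$, and $|\pa_y^kv_1|\lesssim L^k$. Thus
$u(0)\in C_c^\infty(\R^d)$, and since $\kappa m<\alpha$,
\[
 \|u(0)\|_{\Sigma^m}\lesssim Ah^{2/\alpha-d/2-\kappa m}\le h^{s_*+\alpha},
 \qquad s_*=\frac2\alpha-\frac d2-5=\frac{4-(d+10)\alpha}{2\alpha}.
\]
Here $s_*>0$ by \eqref{small}.

Given a small $\eps$, let $h$ be the smallest number such that
$1/h\in4\pi n^2\mathbb N$ and $h^{s_*}\ge\eps$. Then $h^{s_*}\le2\eps$, and so
$\varphi_\eps=u(0)/\eps$ tends to zero in $\Sigma^m$ as $\eps\to0$. This
remains true when the normalization of $\lambda$ is undone. Finally
$T_\eps\le h^{-2}\le\eps^{-2/s_*}$, which is the upper bound in \eqref{goal}.
The lower bound was obtained in Section~\ref{sec_rough}.
\qed

\section{The critical and supercritical cases}\label{sec_critical}
The value $\theta=1$ played no special role above. At this value,
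Theorem~\ref{thm_main} gives $T_\eps\le\eps^{-4/(d-10)}$. So the exponential
lower bound of \cite[Theorem 6.1]{SSY} also has no uniform extension to high
dimensions.

For $\theta>1$ we can locate the threshold for global existence. Say that $p$
has the \emph{small data property} if $T(u_0)=\infty$ for all $u_0$ in some
neighborhood of zero in $\op S$. Let $p_*(d,\lambda)$ be the infimum of those
$p_0>1$ such that every $p\in(p_0,1+4/d)$ has this property.

\begin{cor}
Let $\im\lambda>0$ and $d\ge500+200|\re\lambda|/\im\lambda$. Then
\[
 1+\frac4d-\frac{400}{d^2}\le p_*(d,\lambda)\le1+\frac{8}{d+\sqrt{d^2+16d}}.
\]
In particular $d\,(p_*(d,\lambda)-1)\to4$ as $d\to\infty$.
\end{cor}
\begin{proof}
Every neighborhood of zero in $\op S$ contains
$\{u_0\in\op S:\|u_0\|_{\Sigma^m}\le\eps\}$ for some $m$ and $\eps$. So
Theorem~\ref{thm_main} gives the lower bound. The upper bound is
Proposition~\ref{prp_CCDW}.
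\end{proof}

\end{document}
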